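\documentclass[a4paper,reqno,11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3.1cm]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{main}{Main Theorem}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\EC}{\widehat{\mathbb{C}}}
\newcommand{\SV}{\textup{SV}}
\newcommand{\Ext}{\mathcal E}
\newcommand{\Sp}{\mathcal S}
\newcommand{\Mod}{\operatorname{mod}}

\begin{document}

\title[Topological types with Herman rings]{Topological types of rational and meromorphic maps with Herman rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a topological obstruction to Herman rings of all periods for rational maps and for meromorphic functions with finitely many singular values. It contains the theorem of Fu, Su and Yang on rational maps with at most three critical values. We prove that it is the only obstruction within a topological equivalence class, provided that at most three singular values have more than one singularity over them. For periods one and two we obtain an exact criterion in every class.
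\end{abstract}


\maketitle

\section{Introduction}\label{introduction}

Let $f:X\to\EC$ be a rational map of degree at least two ($X=\EC$) or a transcendental meromorphic function ($X=\C$). The Fatou set of $f$ consists of the points near which all iterates are defined and form a normal family. A Fatou component of period $p$ is a \textit{Herman ring} if the action of $f^p$ on it is conformally conjugate to an irrational rotation of a round annulus. The first examples are due to Herman \cite{Her79}. Shishikura \cite{Shi87} produced rings of all periods by surgery, and transcendental examples were given in \cite{DF04}.

Several theorems exclude Herman rings using only the way in which $f$ covers the sphere. This was done for quadratic rational maps by Shishikura \cite{Shi87}, for bicritical maps by Milnor \cite{Mil00}, and for regularly ramified maps by Hu and Xiao \cite{HX19}. For rational maps with three critical values, Hu and Xiao excluded the periods $1$, $2$ and $3$, and Fu, Su and Yang \cite{FSY26} have recently excluded all periods. With four or more critical values, their number no longer settles the matter: some cubic maps have Herman rings, while no polynomial has one. In this paper we ask which coverings can carry a Herman ring.

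Let $\Sp$ be the class of maps $f$ as above whose set $\SV(f)$ of singular (critical or asymptotic) values is finite. It contains all rational maps of degree at least two. The \textit{topological type} $[f]$ is the set of all $g\in\Sp$ of the form $\varphi\circ f\circ\psi^{-1}$, where $\varphi:\EC\to\EC$ and $\psi:X\to X$ are orientation-preserving homeomorphisms (see \cite{EL92}). For a rational map this is its Hurwitz class. A singular value is \textit{shared} if at least two singularities, that is, critical points or logarithmic tracts, lie over it. Thus a critical value of a rational map is shared if it is the image of two distinct critical points.

Let $\beta$ be a Jordan curve in $\EC\setminus\SV(f)$. The two components of $\EC\setminus\beta$ are its \textit{sides}, the components of $f^{-1}(\beta)$ are its \textit{lifts}, and the components of $X\setminus f^{-1}(\beta)$ are its \textit{pieces}. Each lift covers $\beta$ with a degree in $\N\cup\{\infty\}$, and each piece lies over one side. A piece is \textit{trivial} if $f$ is injective on it. We call $\beta$ \textit{admissible} if over each of its two sides there is a nontrivial piece whose boundary contains a lift of degree one. The existence of such a curve depends only on $[f]$.

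\begin{main}
Let $f\in\Sp$.
\begin{enumerate}
\item Every cycle of Herman rings of $f$ contains an admissible curve. Hence if $f$ has no admissible curve, then no map in $[f]$ has a Herman ring.
\item Suppose that $f$ has at most three shared singular values, or that some point of $\EC$ has no simple preimage, or that $f$ is rational of degree at most $7$. If $f$ has an admissible curve, then for every Brjuno number $\theta$ some map in $[f]$ has a Herman ring of period $1$ or $2$ with rotation number $\theta$.
\end{enumerate}
\end{main}

An admissible curve has at least two singular values on each side (Lemma \ref{lem:pieces}), so part (1) contains the theorem of \cite{FSY26}. The two parts together decide the existence of Herman rings for every type with at most three \textit{shared} singular values, however many other singular values there are. For a rational map the test is finite. One looks in the braid orbit of the monodromy for a tuple $(\sigma_1,\ldots,\sigma_q)$ and an index $k$ such that $\sigma_1\cdots\sigma_k$ has a fixed point moved by one of $\sigma_1,\ldots,\sigma_k$ and a fixed point moved by one of $\sigma_{k+1},\ldots,\sigma_q$.

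For small periods no extra hypothesis is needed. We say that $\beta$ is of
\begin{itemize}
\item \textit{type A} if some lift of degree one lies between two nontrivial pieces;
\item \textit{type B} if there is a trivial piece over each side.
\end{itemize}
A curve is admissible if and only if it is of at least one of these types. For a curve of type B we put
\[
 \ell(\beta):=\inf_{D,D'}\ \sum_{\alpha}\frac{1}{\deg(f|_\alpha)},\qquad \frac1\infty:=0.
\]
Here $D$ and $D'$ are trivial pieces over different sides, and $\alpha$ runs over the finitely many lifts, other than $\partial D$ and $\partial D'$, which separate $D$ from $D'$. Sums of this kind come from Thurston's theory \cite{DH93}.

\begin{thm}\label{thm:small}
Let $f\in\Sp$.
\begin{enumerate}
\item Some map in $[f]$ has an invariant Herman ring if and only if $f$ has a curve of type A.
\item Some map in $[f]$ has a Herman ring of period at most $2$ if and only if $f$ has a curve of type A, or a curve $\beta$ of type B with $\ell(\beta)<1$.
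\end{enumerate}
\end{thm}

We do not know whether part (2) of the Main Theorem holds for all $f\in\Sp$. The types left undecided are those which have curves of type B, all with $\ell\geq1$, and no curve of type A. We know no example of such a type.

The criteria become numerical when only part of the ramification is prescribed. The next two statements concern Herman rings of arbitrary period.

\begin{cor}\label{cor:degrees}
Let $2\leq e_1,\ldots,e_n\leq d$ be integers with $\sum_i(e_i-1)=2d-2$. There is a rational map with a Herman ring whose critical points have local degrees exactly $e_1,\ldots,e_n$ if and only if $n\geq4$ and $\max_i e_i<d$.
\end{cor}

\begin{cor}\label{cor:fibers}
Let $(a_1,\ldots,a_m)$ and $(b_1,\ldots,b_n)$ be partitions of $d\geq3$. There is a rational map with a Herman ring which has these local degrees over two distinct points if and only if there are nonempty proper subsets $I\subset\{1,\ldots,m\}$ and $J\subset\{1,\ldots,n\}$ such that
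\[
 \Big|\sum_{i\in I}a_i-\sum_{j\in J}b_j\Big|\leq1.
\]
\end{cor}

The following shows, in particular, that period $2$ cannot be omitted from the Main Theorem.

\begin{cor}\label{cor:nevanlinna}
For every $q\geq4$ there is a meromorphic function with no critical points and exactly $q$ asymptotic values which has a Herman ring of period $2$. No function in $\Sp$ without critical points has an invariant Herman ring.
\end{cor}

Part (1) of the Main Theorem is proved by the method of \cite{FSY26}. The division of a cycle into interior and exterior steps, and Lemma \ref{lem:nested}, are taken from there. What we add is that, with any number of singular values, this method yields an admissible curve. For the converse we stretch a collar of the curve until $f$ or $f^2$ is close to the identity on an annulus, and then apply a theorem of Risler \cite{Ris99}. The number $\ell(\beta)$ measures how fast two trivial pieces move apart during the stretching. The idea of finding Herman rings near rigid rotations goes back to \cite{Her79}; see also \cite{BFGH05}. Our rings of period two are nested, as in examples of \cite{Shi87} and \cite{Yan22}.

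For obstructions which depend on the critical orbits, and for configurations of Herman rings, we refer to \cite{Yan17}, \cite{Shi89} and the survey \cite{CGN25}.

\section{Proof of the Main Theorem}\label{sec-proof}

Let $f\in\Sp$. Then $f$ is a covering over $\EC\setminus\SV(f)$. If $\Delta$ is a small disk around $v\in\SV(f)$, each component of $f^{-1}(\Delta)$ is mapped either like $z\mapsto z^k$ onto $\Delta$, or as a universal covering onto $\Delta\setminus\{v\}$. The \textit{singularities} over $v$ correspond to the components which are not mapped conformally.

Let $\beta$ be a Jordan curve avoiding $\SV(f)$. Its lifts form a locally finite family in $X$. A lift of finite degree is a Jordan curve, and a lift of infinite degree is an arc tending to $\infty$ in both directions. Each lift separates $X$ and borders one piece over each side. Hence the graph $T(\beta)$, whose vertices are the pieces and whose edges are the lifts, is a tree. An \textit{end} of $T(\beta)$ is a vertex with only one edge. The tree and its degrees are unchanged by isotopies of $\beta$ in $\EC\setminus\SV(f)$, so we may take $\beta$ smooth. They are also preserved by topological equivalence.

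\begin{lem}\label{lem:pieces}
Let $\beta$ be a Jordan curve avoiding $\SV(f)$.
\begin{enumerate}
\item A piece is trivial if and only if it is an end whose edge has degree one. It is then a Jordan disk with closure in $X$, mapped conformally onto a side. Two trivial pieces are never adjacent.
\item A piece whose singularities lie over at most one point is an end.
\item The curve $\beta$ is admissible if and only if it is of type A or B. In that case each side contains at least two singular values.
\end{enumerate}
\end{lem}

\begin{proof}
Let $P$ be a piece over the side $\Delta$.

(1) All nonsingular points of $\Delta$ have the same number of preimages in $P$. Counting near $\beta$, we see that this number is the sum of the degrees of the lifts in $\partial P$. If it is one, then $P$ contains no singularity and $f:P\to\Delta$ is conformal. In this case $P$ is a simply connected component of the complement in $X$ of a Jordan curve. If two such pieces were adjacent, their closures would fill the sphere and $f$ would have degree one.

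(2) For some $v\in\Delta$, the map $f:P\setminus f^{-1}(v)\to\Delta\setminus\{v\}$ is a connected covering of a punctured disk. So the preimage in $P$ of a collar of $\beta$ is connected.

(3) A curve of type A is admissible by definition. A curve of type B is admissible because the neighbors of the two trivial pieces are nontrivial. Conversely, let $\beta$ be admissible and not of type A. Then each of the two nontrivial pieces in the definition has a trivial neighbor, so $\beta$ is of type B. By (1) these nontrivial pieces are not ends, and the last assertion follows from (2).
\end{proof}

Suppose that $f$ has a cycle of Herman rings of exact period $p$. Choose an $f^p$-invariant analytic Jordan curve $\gamma_0$ in one of the rings, and set $\gamma_i:=f^i(\gamma_0)$ for $i\in\Z/p\Z$. These \textit{core curves} lie in distinct Fatou components. All but finitely many choices of $\gamma_0$ give curves which avoid $\SV(f)$, and we fix such a choice. Then $\gamma_i$ is a lift of $\gamma_{i+1}$ of degree one. For an open Jordan disk $D\subset\EC$ we write $\Ext(D):=\EC\setminus\overline D$.

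For rational maps the next statement is \cite[Lemma 2.3]{FSY26}. We include a shortened form of its proof.

\begin{lem}\label{lem:nested}
Let $U$ and $V$ be Jordan disks bounded by two of the curves $\gamma_i$, with $\overline U\subset V$. Then no iterate $G=f^k$ maps $V$ conformally onto $\Ext(U)$.
\end{lem}

\begin{proof}
Suppose that $G$ does. Put $K_1:=\overline U$, and $K_{j+1}:=G(K_j)$ as long as $K_j\subset V$. These are closed Jordan disks bounded by core curves. They are pairwise disjoint, since $G$ is injective on $V$ and omits $K_1$ there. There are only $p$ core curves, so for some $n\geq1$ we have $K_1,\ldots,K_n\subset V$, while $K_{n+1}$ meets $K_0:=\EC\setminus V$. The boundaries of $K_0$ and $K_{n+1}$ are equal or disjoint, and both disks miss $U$. Hence one of the two disks contains the other. The map $G$ is a conformal isomorphism from
\[
 \Omega:=\EC\setminus(K_0\cup\cdots\cup K_n)\quad\text{onto}\quad
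 \Omega':=\EC\setminus(K_1\cup\cdots\cup K_{n+1}).
\]

If $K_0\subset K_{n+1}$, then $G(\Omega)\subset\Omega$, and $\Omega$ lies in the Fatou set by Montel's theorem. This is impossible, because $\Omega$ is connected and its boundary contains core curves of two different rings.

If $K_{n+1}\subsetneq K_0$, then $\Omega\subsetneq\Omega'$ and the inclusion is a homotopy equivalence. The hyperbolic surface $\Omega$ is finitely connected, is not simply connected and has no cusps. So it has a shortest noncontractible closed curve. This curve is noncontractible in $\Omega'$, and strictly shorter there by the Schwarz--Pick lemma. Hence $\Omega$ and $\Omega'$ are not isometric, a contradiction.
\end{proof}

\begin{lem}\label{lem:necessary}
Suppose that none of the curves $\gamma_i$ is of type A. Then $p\geq2$ and one of them is of type B. If $p=2$, then $f$ has a curve $\beta$ of type B with $\ell(\beta)<1$.
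\end{lem}

\begin{proof}
Since $\gamma_{i+1}$ is not of type A, its lift $\gamma_i$ bounds a trivial piece $D_i$. Some point of $\EC$ lies outside all the disks $\overline{D}_i$, namely a critical point if $f$ is rational, and $\infty$ otherwise. Hence any two of these closed disks are nested or disjoint.

The map $f$ sends $D_i$ conformally onto $D_{i+1}$ (an \textit{interior step}) or onto $\Ext(D_{i+1})$ (an \textit{exterior step}). If each $\gamma_i$ is oriented as the boundary of $D_i$, then exactly the exterior steps reverse orientation. As $f^p$ preserves the orientation of $\gamma_0$, their number $m$ is even. If $m=0$, then $f^p(D_0)=D_0$ and $D_0$ lies in the Fatou set, although it contains a boundary component of a ring. Thus $p\geq m\geq2$.

Let $V_j$, $j\in\Z/m\Z$, be the disks $D_{i+1}$ which follow the exterior steps, in their cyclic order. Each $\Ext(V_j)$ is the conformal image of some $D_i$ under $f$, and an iterate of $f$ maps $V_j$ conformally onto $\Ext(V_{j+1})$. Choose $V_j$ maximal with respect to inclusion. By maximality and Lemma \ref{lem:nested}, the disks $V_j$ and $V_{j+1}$ are not nested. Hence $\overline V_j\subset\Ext(V_{j+1})$. Therefore $f^{-1}$ has a single-valued branch on each side of $\partial V_j$, and this curve is of type B.

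Now let $p=2$. By the above, $\overline D_0\cap\overline D_1=\emptyset$, $f(D_0)=\Ext(D_1)$ and $f(D_1)=\Ext(D_0)$. Identify $A:=\EC\setminus(\overline D_0\cup\overline D_1)$ conformally with a round annulus, and cut it along the concentric circles through the singular values in $A$. We obtain annuli $A_1,\ldots,A_n$ without singular values, with $\sum_i\Mod A_i=\Mod A$. The middle circle $\beta_i$ of $A_i$ is of type B, with trivial pieces $E_i\subset D_0$ and $E_i'\subset D_1$ over its two sides.

The set $f^{-1}(A_i)$ misses $\gamma_0\cup\gamma_1$ and has exactly one component in each of $D_0$ and $D_1$. Let $\alpha\neq\partial E_i,\partial E_i'$ be a lift of $\beta_i$ of finite degree $k$ which separates $E_i$ from $E_i'$. The component of $f^{-1}(A_i)$ containing $\alpha$ is then an essential annulus in $A$ of modulus $(\Mod A_i)/k$. As $i$ and $\alpha$ vary, these annuli are pairwise disjoint. They also miss a thin collar of $\gamma_0$ in $A$, since $f$ maps such a collar into $D_1$. By the Gr\"otzsch inequality,
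\[
 \sum_{i=1}^n\ell(\beta_i)\Mod A_i<\Mod A=\sum_{i=1}^n\Mod A_i .
\]
Hence $\ell(\beta_i)<1$ for some $i$.
\end{proof}

We turn to the converse, and no longer assume that $f$ has a Herman ring. Shared values enter only through the following lemma.

\begin{lem}\label{lem:shared}
Let $\beta$ be a curve of type B, one of whose sides contains at most one shared value. Then $f$ has a curve of type A, or a curve $\beta_1$ of type B with $\ell(\beta_1)\leq1/2$.
\end{lem}

\begin{proof}
Let $\Delta$ be this side. Let $D$ be a trivial piece over $\Delta$, let $D'$ be a trivial piece over the other side, and let $P$ be the piece adjacent to $D'$. Denote by $Z\subset\Delta$ the set of values over which $P$ has a singularity. Choose a Jordan disk $\Delta_1$ such that
\[
 \overline\Delta_1\subset\Delta\quad\text{and}\quad \overline\Delta_1\cap\SV(f)=Z\subset\Delta_1,
\]
and set $\beta_1:=\partial\Delta_1$.

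The restriction of $f$ to $P$ is a covering over $\Delta\setminus Z$. So each component of $P\setminus f^{-1}(\overline\Delta_1)$ is a collar which joins a lift of $\beta$ to a lift of $\beta_1$ of the same degree. It follows that $P_1:=P\cap f^{-1}(\Delta_1)$ is a single nontrivial piece of $\beta_1$, and that $\overline{D'}$ together with the adjoining collar is a trivial piece $D_1'$ of $\beta_1$ adjacent to $P_1$. Moreover, $D_1:=D\cap f^{-1}(\Delta_1)$ is a trivial piece over $\Delta_1$. Thus $\beta_1$ is of type B.

Let $Q\neq P_1$ be a piece over $\Delta_1$. It is disjoint from $P$. If it has a singularity over $v$, then $v\in Z$, so $v$ is shared. There is at most one such $v$, and $Q$ is an end by Lemma \ref{lem:pieces}(2). The vertices of a path in $T(\beta_1)$ alternate between the two sides, so the path from $D_1$ to $D_1'$ must have the form $D_1,Q',P_1,D_1'$. Neither $Q'$ nor $P_1$ is an end. If the edge between them has degree one, then $\beta_1$ is of type A. Otherwise $\ell(\beta_1)\leq1/2$.
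\end{proof}

We use Risler's theorem \cite{Ris99} in the form proved by Goncharuk and Yampolsky \cite[Theorem 1.5]{GY22}, written in the coordinate $\zeta=e^{2\pi iz}$. Let $\mathbb A:=\{1/2<|\zeta|<2\}$, and let $\mathcal B$ be the Banach space of functions holomorphic in $\mathbb A$ and continuous on $\overline{\mathbb A}$. \textit{If $\theta$ is a Brjuno number, then through the rotation $R_\theta(\zeta)=e^{2\pi i\theta}\zeta$ there passes a local complex submanifold of $\mathcal B$ of codimension one, each element of which is conformally conjugate to $R_\theta$ on an invariant essential subannulus of $\mathbb A$.}

Below, locally uniform convergence on a domain includes the statement that each compact subset eventually lies in the domain of holomorphy.

\begin{lem}\label{lem:risler}
Let $\theta$ be a Brjuno number and $p\geq1$. Let $F_t(\lambda,\zeta)$ be holomorphic functions which converge to $\lambda^p\zeta$ locally uniformly on $\C^*\times\C^*$ as $t\to\infty$. Then for large $t$ there is $\lambda_t$, with $|\lambda_t|\to1$, such that $F_t(\lambda_t,\cdot)$ is conformally conjugate to $R_\theta$ on an invariant essential subannulus of $\mathbb A$.
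\end{lem}

\begin{proof}
Near $R_\theta$ the above submanifold is the zero set of a holomorphic function $\Lambda$. Near $\lambda_0:=e^{2\pi i\theta/p}$ the holomorphic functions $\lambda\mapsto\Lambda(F_t(\lambda,\cdot))$ converge uniformly to $\lambda\mapsto\Lambda(\lambda^p\,\mathrm{id})$. The limit vanishes at $\lambda_0$, but not at nearby roots of unity. Hurwitz's theorem gives zeros $\lambda_t\to\lambda_0$.
\end{proof}

We now describe the deformation attached to a smooth Jordan curve $\beta$ avoiding $\SV(f)$. By the measurable Riemann mapping theorem, for every quasiconformal $\varphi:\EC\to\EC$ there is a quasiconformal $\psi:\EC\to\EC$ such that $\varphi\circ f\circ\psi^{-1}$ is holomorphic on $\psi(X)$. We are free to postcompose $\psi$ with a M\"obius map. This may move the essential singularity away from $\infty$, but the result is always M\"obius conjugate to a member of $[f]$, which suffices for our purpose.

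Replacing $f$ by a map of the same type, we may thus assume that $\beta$ is the unit circle. Put $A_t:=\{e^{-t}<|w|<e^t\}$ and fix $\varepsilon>0$ with $\overline A_{2\varepsilon}\cap\SV(f)=\emptyset$. For $t\geq\varepsilon$ define
\[
 \varphi_t(w):=
 \begin{cases}
 e^{\varepsilon-t}w & \text{if } |w|\leq e^{-\varepsilon},\\
 |w|^{t/\varepsilon-1}w & \text{if } w\in A_\varepsilon,\\
 e^{t-\varepsilon}w & \text{if } |w|\geq e^{\varepsilon},
 \end{cases}
\]
and let $f_t:=\varphi_t\circ f\circ\psi_t^{-1}$ be a corresponding holomorphic map. Then $f_t$ has no singular values in $A_{t+\varepsilon}$, and $\psi_t$ is conformal on
\[
 Y:=f^{-1}(\EC\setminus\overline A_\varepsilon).
\]
The Herman rings will be found for maps $\lambda f_t$ with $\lambda\in\C^*$. Recall that an annulus on which an iterate is conjugate to an irrational rotation lies in a Siegel disk or in a Herman ring, by the classification of periodic Fatou components (see \cite{Ber93}).

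\begin{lem}\label{lem:A}
If $f$ has a curve of type A, then for every Brjuno number $\theta$ some map in $[f]$ has an invariant Herman ring with rotation number $\theta$.
\end{lem}

\begin{proof}
Let $\alpha$ be a lift of degree one between nontrivial pieces $P$ and $P'$. There is a univalent branch $h_t$ of $f_t^{-1}$ on $A_t$ which takes $\beta$ to $\psi_t(\alpha)$. Normalize $\psi_t$ so that $h_t(A_t)\subset\C^*$, the curve $h_t(\beta)$ winds once positively around $0$, and $h_t(1)=1$.

Univalent maps of a fixed annulus into $\C^*$ which fix $1$ form a normal family. Because of the winding number, a limit of the maps $h_t$ as $t\to\infty$ is not constant. It is therefore a univalent self-map of $\C^*$ of winding number one which fixes $1$, that is, the identity. Hence $f_t\to\mathrm{id}$ locally uniformly on $\C^*$. By Lemma \ref{lem:risler} with $p=1$, for large $t$ the map $g:=\lambda_tf_t$ is conjugate to $R_\theta$ on an invariant essential subannulus of $h_t(A_t)$.

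The two sides of an invariant curve in this subannulus contain $\psi_t(P\cap Y)$ and $\psi_t(P'\cap Y)$ respectively, so $g$ is injective on neither of them. A Siegel disk containing the curve would contain one of its sides. Hence the curve lies in a Herman ring.
\end{proof}

\begin{lem}\label{lem:B}
If $f$ has a curve $\beta$ of type B with $\ell(\beta)<1$, then for every Brjuno number $\theta$ some map in $[f]$ has a Herman ring of exact period $2$ with rotation number $\theta$.
\end{lem}

\begin{proof}
Choose trivial pieces $D$ over $\{|w|<1\}$ and $D'$ over $\{|w|>1\}$ for which the sum in the definition of $\ell(\beta)$ is less than one. They give univalent branches $h_t$ and $k_t$ of $f_t^{-1}$ on the spherical disks $\{|w|<e^{t+\varepsilon}\}$ and $\{|w|>e^{-t-\varepsilon}\}$. The images of these branches are disjoint, since otherwise the branches would agree on $A_{t+\varepsilon}$ and $f$ would have degree one. Normalize $\psi_t$ so that $h_t(0)=0$ and $k_t(\infty)=\infty$. After multiplying $\psi_t$ by a constant, we have
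\[
 h_t(w)=b^{-1}w+O(w^2)\ \text{ at }0\quad\text{and}\quad k_t(w)=bw+O(1)\ \text{ at }\infty
\]
for some $b=b(t)\in\C^*$.

\smallskip
\emph{Step 1: there are $\ell'<1$ and $C>0$, independent of $t$, such that}
\begin{equation}\label{eq:b}
 e^t/4\leq|b|\leq Ce^{(1+\ell')t}.
\end{equation}
By Koebe's one-quarter theorem, the images of $h_t$ and $k_t$ contain $\{|z|<e^t/(4|b|)\}$ and $\{|z|>4|b|e^{-t}\}$ respectively. As they are disjoint, the lower bound follows.

Put $K:=(1-e^{-\varepsilon})^{-2}$. By Koebe's growth theorem,
\begin{equation}\label{eq:koebe}
 \max_{|w|=e^t}|h_t(w)|\leq \rho_1:=\frac{Ke^t}{|b|}\quad\text{and}\quad
 \min_{|w|=e^{-t}}|k_t(w)|\geq \rho_2:=\frac{|b|}{Ke^{t}}.
\end{equation}
Let $L:=\log(\rho_2/\rho_1)=2\log|b|-2t-2\log K$. We must show that $L\leq2\ell't+O(1)$, so we may assume that $L>0$. Consider the function
\[
 u(z):=\min\{L,\ \log^+(|z|/\rho_1)\}
\]
on the sphere, and write $E(S):=\int_S|\nabla u|^2$. Then $E(\EC)=2\pi L$.

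Let $\alpha_0=\partial D,\alpha_1,\ldots,\alpha_r,\alpha_{r+1}=\partial D'$ be the edges of the path from $D$ to $D'$ in $T(\beta)$, and let $P_j$ be the piece between $\alpha_j$ and $\alpha_{j+1}$. If $\alpha_j$ has finite degree, let $n_j$ be this degree. Choose the remaining integers $n_j$ so large that
\[
 \ell':=\sum_{j=1}^r\frac1{n_j}<1.
\]
On the component of $f^{-1}(\overline A_\varepsilon)$ containing $\alpha_j$ we use the coordinate $x+iy=\log f$, and we let $Q_j$ be the rectangle $|x|\leq\varepsilon$, $0<y<2\pi n_j$. Denote its two sides $x=\pm\varepsilon$ by $\tau_j^-$ and $\tau_j^+$, labeled so that $\tau_j^-$ faces $D$ and $\tau_j^+$ faces $D'$. Let $m_j^\pm$ be the mean of $u\circ\psi_t$ on $\tau_j^\pm$ with respect to $dy$. By \eqref{eq:koebe},
\[
 m_0^+=0\quad\text{and}\quad m_{r+1}^-=L.
\]

In the conformal coordinate $\log f_t$, the set $\psi_t(Q_j)$ is the rectangle $|x|\leq t$, $0<y<2\pi n_j$, and $\psi_t$ preserves $y$. Integrating $\partial u/\partial x$ and using the Cauchy--Schwarz inequality, we get
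\begin{equation}\label{eq:rectangle}
 |m_j^+-m_j^-|^2\leq\frac{t}{\pi n_j}\,E(\psi_t(Q_j)),\quad\text{where } 1\leq j\leq r.
\end{equation}
The open set $P_j\cap Y$ is obtained from $P_j$ by removing boundary collars, so it is connected. Fix a Lipschitz domain $W_j\subset P_j\cap Y$, relatively compact in $X$, whose boundary contains $\tau_j^+$ and $\tau_{j+1}^-$. We apply the Poincar\'e and trace inequalities on $W_j$ to $u\circ\psi_t$. Since $\psi_t$ is conformal on $W_j$, this gives
\begin{equation}\label{eq:thick}
 |m_{j+1}^--m_j^+|^2\leq C_1E(\psi_t(W_j)),\quad\text{where } 0\leq j\leq r,
\end{equation}
with $C_1$ independent of $t$. The sets $Q_j$ and $W_j$ are pairwise disjoint. We add the square roots of \eqref{eq:rectangle} and \eqref{eq:thick} and apply the Cauchy--Schwarz inequality again:
\[
 L^2\leq\Big(\frac{\ell't}{\pi}+(r+1)C_1\Big)\cdot2\pi L.
\]
Hence $L\leq2\ell't+2\pi(r+1)C_1$, and \eqref{eq:b} is proved.

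\smallskip
\emph{Step 2: construction of the rings.}
Choose $s=s(t)$ with $s^2=b$. By \eqref{eq:b}, we have $|s|\to\infty$ and $|s|e^{-t}\to0$. Set
\[
 H_t(\zeta):=s\,h_t(s\zeta)\quad\text{and}\quad K_t(\zeta):=s^{-1}k_t(\zeta/s).
\]
The functions $H_t(\zeta)$ and $1/K_t(1/\zeta)$ are holomorphic and univalent on $\{|\zeta|<e^t/|s|\}$, and are of the form $\zeta+O(\zeta^2)$. By Koebe's distortion theorem, $H_t$ and $K_t$ converge to the identity locally uniformly on $\C^*$, and so do their inverses. On any compact subset of $\C^*$ we have, for large $t$,
\begin{equation}\label{eq:swap}
 f_t(\zeta/s)=sH_t^{-1}(\zeta)\quad\text{and}\quad f_t(s\zeta)=K_t^{-1}(\zeta)/s.
\end{equation}
Therefore the second iterate of $g_\lambda:=\lambda f_t$ satisfies
\[
 s\,g_\lambda^2(\zeta/s)=\lambda K_t^{-1}\big(\lambda H_t^{-1}(\zeta)\big)\longrightarrow\lambda^2\zeta
\]
locally uniformly on $\C^*\times\C^*$. Apply Lemma \ref{lem:risler} with $p=2$, and put $g:=g_{\lambda_t}$. For large $t$ the map $g^2$ is conjugate to $R_\theta$ on an invariant essential subannulus of $s^{-1}\mathbb A$. Let $\gamma$ be a $g^2$-invariant curve in it.

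The curve $\gamma$ separates the fixed points $0$ and $\infty$ of $g$. Their multipliers are $\lambda_tb$ and $b/\lambda_t$, so both are repelling for large $t$. Thus $\gamma$ does not lie in a Siegel disk, and it lies in a Herman ring. If this ring were invariant under $g$, then $g$ would act on it as a rotation and would preserve $\gamma$. But by \eqref{eq:swap} the points of $g(\gamma)$ have modulus comparable to $|s|$, while those of $\gamma$ have modulus comparable to $1/|s|$. Hence the period is exactly $2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:small}]
The conditions depend only on $[f]$. They are necessary by Lemma \ref{lem:necessary}, and sufficient by Lemmas \ref{lem:A} and \ref{lem:B}.
\end{proof}

\begin{proof}[Proof of the Main Theorem]
Part (1) follows from Lemmas \ref{lem:necessary} and \ref{lem:pieces}(3).

For part (2), by Lemma \ref{lem:A} we may assume that $f$ has no curve of type A. Then $f$ has a curve $\beta$ of type B. Every point of $\EC$ has a simple preimage in the closure of a trivial piece, so the second of the three hypotheses does not hold. By Lemma \ref{lem:B}, it suffices to find a curve of type B with $\ell<1$ under each of the other two.

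If $f$ has at most three shared values, then one side of $\beta$ contains at most one of them, and Lemma \ref{lem:shared} provides the curve.

If $f$ is rational of degree $d\leq7$, consider the path in $T(\beta)$ between two trivial pieces over different sides, and discard its first and last edges. An odd number of edges remain. Each has degree at least $2$, because $\beta$ is not of type A, and the sum of their degrees is at most $d-2\leq5$. So exactly one edge remains, and $\ell(\beta)\leq1/2$.
\end{proof}

\section{Proof of the corollaries}\label{sec-cor}

\begin{proof}[Proof of Corollary \ref{cor:degrees}]
If $n\leq3$, there is no admissible curve by Lemma \ref{lem:pieces}(3). Suppose that a critical point $c$ has local degree $d$. For any $\beta$ there is only one piece over the side containing $f(c)$, so all pieces over the other side are ends. By Lemma \ref{lem:pieces}(1), $\beta$ is not admissible. Thus the conditions are necessary.

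Conversely, let $n\geq4$ and $\max_ie_i<d$. We first construct a plane graph without loops, possibly disconnected and with multiple edges, whose vertices $v_i$ have valences $r_i:=e_i-1$. Place the vertices on a circle. We have $\sum_ir_i=2N$ and $\max_ir_i\leq N$, where $N=d-1$. Join a vertex with the largest $r_i$ to the next vertex in cyclic order with $r_j>0$, and decrease $r_i$, $r_j$ and $N$ by one. Both relations persist, so we can continue until $N=0$. Each new edge cuts off only exhausted vertices, so the edges can be drawn inside the circle without crossings.

This graph has two disjoint edges. Otherwise its underlying simple graph would be a triangle or a star, which means $n=3$ or $\max_ie_i=d$.

We now blow up the edges, as in \cite{PT98}. Slit the sphere along all $d-1$ edges. For each edge take a further copy of the sphere, slit along that edge only, and attach it crosswise. We obtain a connected branched covering of degree $d$ with exactly one critical point over each $v_i$, of local degree $e_i$, and no other critical points. It has genus zero by the Riemann--Hurwitz formula, so it is given by a rational map $f$ without shared values. Let $\beta$ avoid the vertices and separate two disjoint edges. The two copies attached along these edges contain trivial pieces over the two sides. Hence $\beta$ is of type B, and the Main Theorem applies.
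\end{proof}

The following observation will be used twice. Let $f$ be rational, and let $\alpha$ be a lift of degree one between two nontrivial pieces. These pieces are not ends, so each side of $\alpha$ contains pieces over both sides of $\beta=f(\alpha)$. Consequently
\begin{equation}\label{eq:both}
 \text{each side of $\alpha$ contains a preimage of every point of $\EC\setminus\beta$.}
\end{equation}

\begin{proof}[Proof of Corollary \ref{cor:fibers}]
Suppose that such a map exists. Postcomposing it with a M\"obius map, we get a map $f$ with zeros of orders $a_i$, poles of orders $b_j$, and an admissible curve $\beta$. We may assume that $\beta$ avoids $0$ and $\infty$. If $\beta$ is of type B, then $f$ has a simple zero and a simple pole, and we let $I$ and $J$ be the corresponding singletons. If $\beta$ is of type A, with lift $\alpha$, let $I$ and $J$ index the zeros and poles on one side of $\alpha$. They are nonempty and proper by \eqref{eq:both}. The inequality follows from the argument principle, since $f$ maps $\alpha$ homeomorphically onto a Jordan curve.

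Conversely, let $I$ and $J$ be given, and put $a:=\sum_Ia_i$ and $b:=\sum_Jb_j$. Since $d\geq3$, we can pass to the complements if necessary and assume that $(a,b)\neq(d-1,d-1)$. For distinct points $x_i,y_j\in\C^*$ and small $\eta>0$, set
\[
 R(z):=\frac{\prod_{i\notin I}(z-x_i)^{a_i}}{\prod_{j\notin J}(z-y_j)^{b_j}}\quad\text{and}\quad
 F_\eta(z):=\frac{\prod_{i\in I}(z-\eta x_i)^{a_i}}{\prod_{j\in J}(z-\eta y_j)^{b_j}}\,R(z).
\]
Choose the points so that $R'(0)\neq0$. As $\eta\to0$, the maps $F_\eta$ converge away from $0$ to $F_0(z)=z^{a-b}R(z)$, which has local degree one at $0$. Fix $\delta>0$ so small that all $x_i$ and $y_j$ lie outside $\{|z|\leq2\delta\}$, and that $F_0$ maps this disk injectively into an open round disk $\Delta$ which omits $0$ or $\infty$.

For small $\eta$, the map $F_\eta$ is injective on $\{\delta/2\leq|z|\leq3\delta/2\}$. Choose $\rho$ close to $\delta$ such that the image $\beta$ of $\alpha:=\{|z|=\rho\}$ avoids the critical values of $F_\eta$. Then $\alpha$ is a lift of degree one. The piece adjacent to it from the inside lies over the side of $\beta$ contained in $\Delta$. If this piece were trivial, it would be the whole disk $\{|z|<\rho\}$, which contains both a zero and a pole. So it is nontrivial. The outer piece is nontrivial as well, since outside $\alpha$ there are at least two zeros or at least two poles, counted with multiplicity. Thus $\beta$ is of type A, and Theorem \ref{thm:small} applies.
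\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:nevanlinna}]
Let $f\in\Sp$ have no critical points, so that $X=\C$. A lift of degree one is a Jordan curve. The piece adjacent to it from the inside is bounded, and $f$ maps it properly and without critical points onto a disk. This piece is therefore trivial. So $f$ has no curve of type A, and by Theorem \ref{thm:small} it has no invariant Herman ring.

For the existence, divide the unit circle into arcs by $q\geq4$ points $v_1,\ldots,v_q$. Along each arc attach to the unit disk a logarithmic end, that is, a one-sided infinite chain of copies of the sphere slit along this arc. The resulting simply connected surface is spread over $\EC$ with exactly one logarithmic branch point over each $v_i$ and no other branch points. By Nevanlinna's theorem \cite{Nev32}, a simply connected surface with finitely many logarithmic and no algebraic branch points is conformally equivalent to $\C$. We obtain $f\in\Sp$ with $q$ asymptotic values, no critical points and no shared values. A curve which avoids the points $v_i$ and separates two nonadjacent arcs is of type B, as in the proof of Corollary \ref{cor:degrees}. By the Main Theorem some map in $[f]$ has a Herman ring of period at most $2$, and period $1$ has just been excluded.
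\end{proof}

We close with types which have arbitrarily many critical values and no Herman rings. Let $R$ be a nonconstant Laurent polynomial, let $n\geq2$, and put $f(z):=R(z^n)$. There are no simple poles, so there is no curve of type B. By \eqref{eq:both}, a lift of degree one between two nontrivial pieces would separate $0$ from $\infty$. It would then meet its image under $z\mapsto e^{2\pi i/n}z$, and $f$ would not be injective on it. Hence $M\circ f$ has no Herman ring for any M\"obius map $M$. This includes the generalized McMullen maps $z^n+a/z^n+b$ studied in \cite{XQY14}.

\end{document}
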